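\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\M}{\mathbf M}
\newcommand{\D}{\mathbf D}
\newcommand{\dH}{d_{\mathcal H_2}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\title{\textbf{Optimal approximation of arbitrary polynomial targets\\ on Wiener chaoses of any order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let the target $Y$ be any polynomial in finitely many Gaussian variables, and let $F$ be a random vector in a finite sum of Wiener chaoses. We evaluate $F$ on correlated copies of the underlying noise and prove that finitely many cumulants of these copies give the exact order of the smooth Wasserstein distance to the corresponding copies of $Y$. In particular they bound the distance between $F$ and $Y$ linearly, without a square root. There is no restriction on the degree of the target or on the orders of the chaoses. The optimal fourth moment theorem in a smooth metric and the optimal six moment theorem for Variance--Gamma laws in the second chaos are special cases. We deduce that the method of moments, which is not available for a single copy, is valid for correlated copies of every Gaussian polynomial. As an application we find the rate of convergence of generalized Hermite variables of any order at an extreme critical exponent.
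\end{abstract}

\noindent\textbf{Keywords}: contraction, cumulant, generalized Hermite process, invariant theory, Malliavin calculus, non-central limit theorem, Stein's method, Wiener chaos\\
\textbf{MSC 2020}: 60F05, 60G15, 60H07, 62E17

\section{Introduction and results}

\subsection{Motivation and related results}

Let $X$ be an isonormal Gaussian process over a real, separable, infinite-dimensional Hilbert space $\HH$. We write $I_j$ for the multiple Wiener--It\^o integral of order $j$, $\mathscr H_j$ for the $j$th Wiener chaos and $\kappa$ for cumulants. Random vectors are compared in the smooth Wasserstein distance
\[
\dH(U,V):=\sup\big\{|\E\phi(U)-\E\phi(V)| : \phi\in C^2,\ \|\nabla\phi\|_\infty\le1,\ \|\nabla^2\phi\|_\infty\le1\big\}.
\]

By the fourth moment theorem of Nualart and Peccati \cite{NuPe}, two cumulants decide whether a sequence in $\mathscr H_p$ is asymptotically normal. At unit variance the exact rate is $\max\{|\kappa_3|,\kappa_4\}$, both in a smooth metric \cite{BBNP} and in total variation \cite{NP15}. Much work has gone into finding other targets with this behaviour. Nourdin and Peccati \cite{NP09} treated Gamma targets, and the optimal rate on $\mathscr H_2$ was found in \cite{AEK}. Finite cumulant criteria on $\mathscr H_2$ for combinations of chi-square variables appear in \cite{NPo,APP}. Eichelsbacher and Th\"ale \cite{ET} proved a six moment theorem on $\mathscr H_2$ for Variance--Gamma targets $Y$. Azmoodeh, Eichelsbacher and Th\"ale \cite{AET} then removed the square root from its error bound and showed that
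\begin{equation}\label{eq:AET}
\dH(F,Y)\asymp\max_{2\le s\le6}|\kappa_s(F)-\kappa_s(Y)|,\qquad F\in\mathscr H_2,\quad \E F^2=\E Y^2.
\end{equation}
On higher chaoses, criteria in terms of Gamma operators or contractions are given in \cite{ET,APP,Krein}; see also the survey \cite{APY}.

All these targets are Gaussian polynomials of degree at most two. The class of possible limits is much larger. Herry, Malicet and Poly \cite{HMP} proved that the limits in law of Gaussian polynomials of degree at most $p$ are again such polynomials. Assaad \cite{Assaad} describes the limits of a fixed chaos as Hermite polynomials in variables that carry integer weights. It is natural to ask for an analogue of \eqref{eq:AET} for every such polynomial in finitely many variables.

There are two obstacles. First, a cumulant on $\mathscr H_2$ is a single trace, whereas on a higher chaos it is a sum of many contraction integrals of either sign. Estimates for such contractions are the difficulty singled out in \cite[Remark 1.3(e)]{AET}. Second, for targets of degree three or more the known Stein operators are in general of high order \cite{AGG}, and the target need not even be determined by its moments \cite{Berg}.

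We remove the first obstacle by evaluating $F$ on correlated copies of $X$, which separates the contraction integrals. We avoid the second by using finitely many of these integrals to recover, inside $F$, the Gaussian variables from which the target is built.

\subsection{Statement of the main results}

Fix $p,d\ge1$. Let $\mathcal P_{p,d}$ be the space of random vectors $F=(F_1,\dots,F_d)$ with
\[
F_c=\sum_{j=1}^pI_j(f_{c,j}),\qquad f_{c,j}\in\HH^{\odot j},
\]
and write $f=(f_{c,j})$. Given an $n\times n$ correlation matrix $\rho$, let $X^1,\dots,X^n$ be jointly Gaussian isonormal processes with $\E[X^\mu(g)X^\nu(h)]=\rho_{\mu\nu}\langle g,h\rangle$, and put
\[
F^\rho:=(F(X^1),\dots,F(X^n)).
\]

Let $Z=(Z_1,\dots,Z_k)$ be a standard Gaussian vector and let $w_1,\dots,w_k$ be positive integers, called \emph{weights}. For a multi-index $\alpha$ set $w(\alpha)=\sum_iw_i\alpha_i$ and $H_\alpha(z)=\prod_iH_{\alpha_i}(z_i)$, where the $H_j$ are the monic Hermite polynomials. A \emph{polynomial target} is a vector $Y=P(Z)$, together with the weights, where
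\begin{equation}\label{eq:target}
P_c=\sum_{j=1}^pP_{c,j},\qquad P_{c,j}=\sum_{w(\alpha)=j}b_{c,\alpha}H_\alpha,\qquad c=1,\dots,d.
\end{equation}
Its copies are $Y^\rho:=(P(Z^1),\dots,P(Z^n))$, where the $Z^\nu$ are centered and jointly Gaussian with $\E[Z^\mu_iZ^\nu_l]=\delta_{il}\rho_{\mu\nu}^{w_i}$.

One should think of $Z_i$ as a Gaussian limit of elements of $\mathscr H_{w_i}$. For instance, on $\mathscr H_p$ the normal target is $Z_1$ with $w_1=p$, and the normal product target is $Z_1Z_2$ with $w_1+w_2=p$. Every centered polynomial, with any weights, has the form \eqref{eq:target} when $p$ is large enough.

For $m\ge2$ let $\mathcal R_m$ be the finite set of symmetric $m\times m$ matrices with unit diagonal and off-diagonal entries in $\{0,\frac1{mp},\dots,\frac p{mp}\}$. By diagonal dominance they are invertible correlation matrices. Writing $\kappa_\beta$ for the joint cumulant with multi-index $\beta$, define
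\[
\M_m(F):=\max_{\rho\in\mathcal R_m}\ \max_{2\le|\beta|\le m}|\kappa_\beta(F^\rho)-\kappa_\beta(Y^\rho)|,
\qquad
\D_m(F):=\max_{\rho\in\mathcal R_m}\dH(F^\rho,Y^\rho).
\]

\begin{thm}[\textbf{Optimal polynomial approximation}]\label{thm:main}
There is an integer $m_0=m_0(p,d,k)$ with the following property. Let $Y$ be a polynomial target as in \eqref{eq:target}, let $\sigma>0$ and put $\M:=\M_{m_0}$. For each $m\ge m_0$ there are constants $C_1,C_2>0$ such that all $F\in\mathcal P_{p,d}$ with $\E|F|^2\le\sigma^2$ satisfy
\begin{equation}\label{eq:main}
C_1\,\M(F)\le\D_m(F)\le C_2\,\M(F).
\end{equation}
For the same $F$ and every invertible correlation matrix $\rho$ one has $\dH(F^\rho,Y^\rho)\le C_\rho\,\M(F)$. In particular,
\begin{equation}\label{eq:onecopy}
\dH(F,Y)\le C\,\M(F).
\end{equation}
None of the constants depends on $F$.
\end{thm}

The quantity $\M(F)$ can be computed from the kernels. Let $G$ be a connected multigraph without loops in which each vertex $v$ of degree $j$ carries one of the kernels $f_{c,j}$, denoted by $f_v$. If $\HH=L^2(\mu)$, its \emph{contraction integral} is
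\[
\omega_G(f)=\int\prod_vf_v(x_e:e\ni v)\prod_e\mu(dx_e),
\]
where $e$ runs over the edges. In Section \ref{sec:model} we define the corresponding numbers $\omega_G(Y)$ and show that
\begin{equation}\label{eq:MW}
\M_m(F)\asymp\max\big\{|\omega_G(f)-\omega_G(Y)|: G\text{ has at most }m\text{ vertices}\big\}.
\end{equation}

\begin{cor}\label{cor:conv}
For a sequence $(F_n)\subseteq\mathcal P_{p,d}$ the following are equivalent.
\begin{itemize}\setlength\itemsep{0pt}
\item[(a)] $F_n^\rho\to Y^\rho$ in law for every invertible correlation matrix $\rho$.
\item[(b)] $\M(F_n)\to0$.
\item[(c)] $\omega_G(f_n)\to\omega_G(Y)$ for the finitely many $G$ with at most $m_0$ vertices.
\end{itemize}
\end{cor}

Theorem \ref{thm:main} also yields a method of moments for arbitrary limits.

\begin{thm}[\textbf{Method of moments for correlated copies}]\label{thm:moments}
Let $(F_n)\subseteq\mathcal P_{p,d}$. Then $F_n^\rho$ converges in law for every invertible $\rho$ if and only if all cumulants of $F_n^\rho$ converge for every invertible $\rho$. In that case the limits are the $Y^\rho$, for a target \eqref{eq:target} in at most countably many variables, the series converging in $L^2$.
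\end{thm}

\begin{rem}\label{rem:main}
\begin{itemize}\setlength\itemsep{0pt}
\item[(a)] Let $F=I_p(f)$ with $p\ge2$, and $Y=Z_1$ with $w_1=p$. There is at most one graph on three vertices. Every larger connected $p$-regular graph contains two disjoint pairs of adjacent vertices, so its integral is $O(\max_{1\le r<p}\|f\otimes_rf\|^2)=O(\kappa_4(F))$. Hence $\M(F)\asymp\max\{|\kappa_2-1|,|\kappa_3|,\kappa_4\}$, which is the rate of \cite{BBNP}.

\item[(b)] Let $F\in\mathscr H_2$ and $Y=\sum_i\lambda_i(Z_i^2-1)$, with unit weights and $q$ distinct non-zero coefficients. Then copies are not needed, and (see Section \ref{sec:cor})
\begin{equation}\label{eq:second}
\dH(F,Y)\asymp\M(F)\asymp\max_{2\le s\le2q+2}|\kappa_s(F)-\kappa_s(Y)|.
\end{equation}
For the Variance--Gamma laws in $\mathscr H_2$ one has $q=2$, and this is \eqref{eq:AET}.

\item[(c)] In general the lower bound in \eqref{eq:main} concerns several copies. Convergence in law of $F_n$ alone does not imply $\M(F_n)\to0$, since the law of $Y$ does not determine the weights. We do not address whether finitely many cumulants of a single copy suffice, which is the subject of the conjecture in \cite[Section 6]{APY}. We also do not estimate $m_0$.

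\item[(d)] The proof has three steps. Finitely many contraction integrals force $F=P(A)+O(\sqrt{\M})$ with a nearly Gaussian chaotic vector $A$. The error in $\E\phi(F^\rho)$ is then linear in finitely many parameters, up to $O(\M)$. Finally, the linear part is averaged over the symmetry group of $P$, after which it is $O(\M)$ as well.

\item[(e)] Several ideas come from earlier work. Decompositions into nearly Gaussian inner polynomials are due to De and Servedio \cite{DS} and to \cite{HMP}. For a single copy, the form of the limit in Theorem \ref{thm:moments} is due to \cite{HMP,Assaad}; what we add is that the cumulants identify it. Polynomials vanishing on the spectrum of the target are used in \cite{NPo,APP}, and iterating Stein's method to gain a square goes back to \cite{BBNP,NP15}. Orthogonal invariant theory is applied to tensor networks in \cite{Szegedy}. Corollary \ref{cor:conv} is analogous to the theorem of Lov\'asz and S\'os \cite{LS} that generalized quasirandom graphs are forced by finitely many subgraph densities.
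\end{itemize}
\end{rem}

\subsection{Application to generalized Hermite variables at an extreme critical exponent}

Let $p\ge2$, $\HH=L^2(\R)$ and $\lambda_1,\dots,\lambda_p>0$. For small $\eta>0$ put $\gamma_i=-\frac12-\lambda_i\eta$. The generalized Hermite variable \cite{BT14} with these exponents is
\[
F_\eta:=c_\eta\,I_p\Big(\int_0^1\prod_{i=1}^p(s-x_i)_+^{\gamma_i}\,ds\Big),
\]
where $c_\eta>0$ is chosen so that $\E F_\eta^2=1$. Let $(N_1,\dots,N_p)$ be centered Gaussian with covariance $Q_{il}=2\sqrt{\lambda_i\lambda_l}/(\lambda_i+\lambda_l)$. Let $Y$ be the Wick product ${:}N_1\cdots N_p{:}$ divided by its standard deviation. This is a target of degree $p$, to which we give unit weights.

\begin{thm}\label{thm:hermite}
As $\eta\downarrow0$, one has $\dH(F_\eta,Y)\le C\eta^2$, and $\D_m(F_\eta)\asymp\eta^2$ for every $m\ge m_0$. If $p=2$, then $\dH(F_\eta,Y)\asymp\eta^2$.
\end{thm}

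\begin{rem}
For $p=2$ this is the corner limit of the generalized Rosenblatt variable found by Bai and Taqqu \cite{BT17}. The rate $\sqrt\eta$ in the $2$-Wasserstein distance was proved in \cite{AAPS}, and \cite[Theorem 1.5]{AET} states that the exact order in $\dH$ is $\eta$. The upper bound there is correct, but the lower bound fails in the corner case. Its proof uses only that the cumulant differences are $O(\eta)$, and their terms of order $\eta$ cancel.
\end{rem}

\section{Background material}

\subsection{Malliavin calculus}

We use the standard facts collected in \cite{NPbook}. Let $J_j$ be the projection onto $\mathscr H_j$, $D$ the Malliavin derivative and $L=-\sum_jjJ_j$. For $g\in\HH^{\otimes j}$ we write $I(g)=I_j(\Sym g)$, where $\Sym$ is the symmetrization. If $A_i\in\mathscr H_{w_i}$ and $u\in C^2$ has derivatives of polynomial growth, then
\begin{equation}\label{eq:chain}
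Lu(A)=\sum_{i,l}\partial_{il}u(A)\langle DA_i,DA_l\rangle-\sum_iw_iA_i\,\partial_iu(A).
\end{equation}
By hypercontractivity, all $L^q$ norms with $q<\infty$ are equivalent on a finite sum of chaoses. On such a sum, convergence in law implies convergence of all moments.

\subsection{Networks and cumulants}

A \emph{network} consists of finitely many vertices, each carrying a tensor $g_v\in\HH^{\otimes j_v}$ and having $j_v$ legs, together with a partial pairing of the legs and an ordering of the $r$ unpaired legs. Two legs of the same vertex are never paired. Contracting along the pairs gives an element of $\HH^{\otimes r}$, the value of the network. The network is \emph{closed} if $r=0$.

Adding one vertex at a time and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\|\text{value}\|\le\prod_v\|g_v\|.
\end{equation}
If two vertices with symmetric tensors $g,h$ are joined by exactly $r$ pairs, we may merge them first. Then $\|g\|\|h\|$ can be replaced by $\|g\otimes_rh\|$ in \eqref{eq:CS}. This can be done for several disjoint pairs of vertices at once.

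The diagram formula \cite{PT} says that $\prod_vI(g_v)$ is the sum of $I(\text{value})$ over all partial pairings. The joint cumulant of the $I(g_v)$ is the sum of the values of the connected closed networks.

Correlated copies can be realized as $X^\nu(h)=\mathbb X(h\otimes u_\nu)$, where $\mathbb X$ is isonormal over $\HH\otimes\R^n$ and $\langle u_\mu,u_\nu\rangle=\rho_{\mu\nu}$. The $\nu$th copy of $I_j(g)$ then has kernel $g\otimes u_\nu^{\otimes j}$. Consequently,
\begin{equation}\label{eq:cum}
\kappa\big(F_{c_1}(X^{\nu_1}),\dots,F_{c_s}(X^{\nu_s})\big)=\sum_Gn_G\,\omega_G(f)\prod_{i<l}\rho_{\nu_i\nu_l}^{\,e_{il}}.
\end{equation}
Here $G$ runs over the connected loopless multigraphs on $\{1,\dots,s\}$ with degrees $j_i\le p$ and edge multiplicities $e_{il}$. The vertex $i$ carries $f_{c_i,j_i}$, and $n_G=\prod_ij_i!/\prod_{i<l}e_{il}!$.

A \emph{covariant} is a linear combination, with constant coefficients, of networks in the kernels $f_{c,j}$ with a common number of unpaired legs. We regard it as a function of $f$. Its \emph{degree} is the largest number of vertices that occurs. An \emph{invariant} is a covariant without unpaired legs. A network whose vertices carry covariants is again a covariant. In particular, the squared norm of a covariant is an invariant.

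\subsection{Stein estimates for the weighted Ornstein--Uhlenbeck operator}

For $g\in C^s(\R^k)$ put $\|g\|_{s,\ell}=\max_{|\beta|\le s}\sup_z|\partial^\beta g(z)|(1+|z|)^{-\ell}$, and set
\[
\mathcal L=\sum_iw_i(\partial_i^2-z_i\partial_i),\qquad
\mathsf S_jg=\sum_{w(\alpha)\le j}\frac{\E[g(Z)H_\alpha(Z)]}{\alpha!}\,H_\alpha .
\]

\begin{lem}\label{lem:stein}
Let $s\ge1$ and $j,\ell\ge0$. If $\|g\|_{s,\ell}<\infty$, there is $u\in C^{s+1}$ with
\[
(\mathcal L+j)u=g-\mathsf S_jg,\qquad\|u\|_{s+1,\ell+2j+1}\le C\|g\|_{s,\ell},
\]
where $C$ does not depend on $g$.
\end{lem}

\begin{proof}
Assume $\|g\|_{s,\ell}=1$ and put $h=g-\mathsf S_jg$, so that $\|h\|_{s,\ell+j}\le C$. The semigroup of $\mathcal L$ is
\[
\mathsf P_th(z)=\E\,h\big((e^{-w_it}z_i+\sqrt{1-e^{-2w_it}}\,Z_i)_i\big),
\]
and $\partial^\beta\mathsf P_t=e^{-w(\beta)t}\mathsf P_t\partial^\beta$. Gaussian integration by parts gives $\|\mathsf P_th\|_{s+1,\ell+j}\le Ct^{-1/2}$ for $t\le1$, and $\|\mathsf P_1h\|_{s',\ell+j}\le C_{s'}$ for every $s'$.

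Let $t\ge1$. If $w(\beta)>j$, then $|\partial^\beta\mathsf P_th(z)|\le Ce^{-(j+1)t}(1+|z|)^{\ell+j}$ by the commutation relation. If $w(\beta)\le j$, then
\[
\E[\partial^\beta\mathsf P_th(Z)]=e^{-w(\beta)t}\,\E[h(Z)H_\beta(Z)]=0 .
\]
The mean value theorem then bounds $\partial^\beta\mathsf P_th(z)$ in terms of its gradient, at the cost of one more power of $1+|z|$. Downward induction on $|\beta|$, starting from $|\beta|=j+1$, yields $\|\mathsf P_th\|_{s+1,\ell+2j+1}\le Ce^{-(j+1)t}$. Hence $u=-\int_0^\infty e^{jt}\mathsf P_th\,dt$ has the required properties.
\end{proof}

\subsection{Invariants of compact groups}

Let a compact Lie group $\mathcal O$ act orthogonally on a Euclidean space $\mathcal V$. The invariant polynomials separate the orbits, and they are generated by finitely many of them, say $\tau_1,\dots,\tau_J$ \cite{Weyl,Schwarz}. The next lemma is an elementary pointwise version of Schwarz's theorem \cite{Schwarz} on smooth invariants.

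\begin{lem}\label{lem:inv}
Let $\theta_0\in\mathcal V$ have stabilizer $\mathcal O_0$, and let $\mathcal B\subseteq\mathcal V$ be bounded. There is $C$ such that for every $\theta\in\mathcal B$ one can find $g\in\mathcal O$ for which $v=g\theta-\theta_0$ satisfies
\[
|v|^2+\Big|\int_{\mathcal O_0}g'v\,dg'\Big|\le C\max_{i\le J}|\tau_i(\theta)-\tau_i(\theta_0)|,
\]
where $dg'$ is the Haar probability measure.
\end{lem}

\begin{proof}
Call the maximum $\delta$. Choose $g$ minimizing $|v|$, so that $v$ is normal at $\theta_0$ to the compact submanifold $\mathcal O\theta_0$. If $|v|$ exceeds a fixed small number, then $\delta$ is bounded below, by compactness and separation of orbits. So we may assume that $|v|$ is small.

In a tubular neighbourhood of the orbit, the nearest point projection $\nu$ is smooth and equivariant. Let $u$ be a vector fixed by $\mathcal O_0$. The functions
\[
x\mapsto|x-\nu(x)|^2,\qquad x\mapsto\langle hu,\,x-\nu(x)\rangle\quad\text{where }\nu(x)=h\theta_0,\ h\in\mathcal O,
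\]
are well defined, smooth and invariant. Multiply them by an invariant cut-off, approximate them by polynomials in $C^2$ on a large ball, and average over $\mathcal O$. This shows that their second order Taylor polynomials at $\theta_0$ are limits of those of invariant polynomials. The latter form a finite-dimensional vector space, which is therefore closed. Hence there are invariant polynomials $\tau$ and $\tau_u$ such that, for small normal $v$,
\[
\tau(\theta_0+v)=|v|^2+O(|v|^3),\qquad\tau_u(\theta_0+v)=\langle u,v\rangle+O(|v|^3).
\]
They are polynomials in the generators and vanish at $\theta_0$, so both are $O(\delta)$ at $g\theta$. Thus $|v|^2\le C\delta$ and $|\langle u,v\rangle|\le C\delta$. Finally, the Haar average is the orthogonal projection onto the space of such $u$.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Constants may depend on the target, on $p$ and $\sigma$, and on fixed data such as $\rho$, $m$ and $\ell$, but never on $F$. For random variables in a fixed finite sum of chaoses, $O(\cdot)$ refers to the $L^2$ norm. We identify $\HH^{\otimes2w}$ with the Hilbert--Schmidt operators on $\HH^{\otimes w}$.

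Let $k_w$ be the number of variables of weight $w$, and let $\mathcal O=\prod_wO(k_w)$. Rotating the variables by an element of $\mathcal O$ preserves both the form \eqref{eq:target} and the laws of the $Y^\rho$. After such a rotation we discard the variables that do not occur. We may thus assume:
\begin{equation}\label{eq:ess}
\partial_vP\ne0\ \text{ for every }v\ne0\text{ supported on the variables of one weight.}
\end{equation}

\subsubsection{Frames}

An \emph{$\eps$-frame}, $0\le\eps\le1$, is a family $a=(a_1,\dots,a_k)$ with $a_i\in\HH^{\odot w_i}$ such that the $a_i$ of equal weight are orthonormal and
\[
\|a_i\otimes_ra_l\|\le\eps\qquad\text{for all $i,l$ and $1\le r\le w_i\wedge w_l$, unless $r=w_i=w_l$.}
\]
To such a frame we associate
\[
A_i=\frac{I(a_i)}{\sqrt{w_i!}},\qquad
a^\alpha=\Sym\bigotimes_i\Big(\frac{a_i}{\sqrt{w_i!}}\Big)^{\otimes\alpha_i},\qquad
\hat\pi_w(a)=\sum_{i:\,w_i=w}a_i\otimes a_i .
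\]
Call a network in the $a_i$ \emph{trivial} if any two adjacent vertices are joined by all the legs of both. By \eqref{eq:CS} and the observation following it, a non-trivial network has value $O(\eps)$.

\begin{lem}\label{lem:frame}
For an $\eps$-frame and fixed $\alpha,\beta$ the following hold.
\begin{itemize}\setlength\itemsep{0pt}
\item[(a)] $H_\alpha(A)=I(a^\alpha)+O(\eps)$.
\item[(b)] If $w(\alpha)=w(\beta)=j$, then $j!\langle a^\alpha,a^\beta\rangle=\alpha!\,\delta_{\alpha\beta}+O(\eps)$.
\item[(c)] Up to $O(\eps)$, each contraction $a^\alpha\otimes_ra^\beta$ is a linear combination, with coefficients independent of $a$, of tensors $a^{\alpha'}\otimes a^{\beta'}$ with $\alpha'\le\alpha$, $\beta'\le\beta$ and $w(\alpha-\alpha')=w(\beta-\beta')=r$.
\item[(d)] $\Delta_{il}:=\langle DA_i,DA_l\rangle-w_i\delta_{il}=O(\eps)$.
\end{itemize}
\end{lem}

\begin{proof}
Expand $\prod_iA_i^{\alpha_i}$ by the diagram formula and keep the trivial networks. Each pair of adjacent vertices $i,l$ contributes $\delta_{il}$, as in Wick's formula for $Z$. So if $z^\alpha=\sum_\beta c_{\alpha\beta}H_\beta(z)$, then $\prod_iA_i^{\alpha_i}=\sum_\beta c_{\alpha\beta}I(a^\beta)+O(\eps)$. Inverting this triangular system gives (a). Applying (a) to $H_\alpha$, to $H_\beta$ and to the Hermite expansion of $H_\alpha H_\beta$ gives (b).

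For (c), write $a^\alpha\otimes_ra^\beta$ as a combination of networks and keep the trivial ones. Then symmetrize each of the two groups of unpaired legs, which does not change $a^\alpha\otimes_ra^\beta$. Part (d) follows from (a) and the identity $2\langle DA_i,DA_l\rangle=(L+w_i+w_l)(A_iA_l)$.
\end{proof}

Let $R\in\mathscr H_j$ with $j\ge0$, and let $g,u$ be as in Lemma \ref{lem:stein}. Since $\E[R\,(L+j)u(A)]=0$, formula \eqref{eq:chain} gives
\begin{equation}\label{eq:ibp}
\E[g(A)R]=\E[(\mathsf S_jg)(A)R]-\sum_{i,l}\E[\partial_{il}u(A)\,\Delta_{il}\,R].
\end{equation}
By Lemmas \ref{lem:stein} and \ref{lem:frame}(d), the last sum is $O(\eps\|g\|_{1,\ell}\|R\|_2)$.

\subsubsection{A model sequence}\label{sec:model}

Let $(e_{i,l})$ be an orthonormal family in $\HH$ and put
\[
a_i^{(N)}=N^{-1/2}\sum_{l=1}^Ne_{i,l}^{\otimes w_i},\qquad
f^{(N)}_{c,j}=\sum_{w(\alpha)=j}b_{c,\alpha}\,(a^{(N)})^\alpha .
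\]
Then $a^{(N)}$ is an $N^{-1/2}$-frame. By Lemma \ref{lem:frame}(a) and the classical central limit theorem, the vector $F^{(N)}$ with kernels $f^{(N)}$ satisfies $(F^{(N)})^\rho\to Y^\rho$ in law, and hence in all moments.

Every closed network in $f^{(N)}$ and $a^{(N)}$ converges as $N\to\infty$. Indeed, it is a combination of closed networks in $a^{(N)}$. The trivial ones do not depend on $N$ and the others tend to zero. For an invariant $\omega$ we set
\[
\omega(Y):=\lim_{N\to\infty}\omega(f^{(N)}).
\]
The same limit is obtained from any sequence of $\eps$-frames with $\eps\to0$.

Passing to the limit shows that \eqref{eq:cum} holds for $Y^\rho$, with $\omega_G(Y)$ in place of $\omega_G(f)$. For $\nu_i=i$, the right side of \eqref{eq:cum} has degree at most $p$ in each $\rho_{il}$. Its coefficients are therefore fixed linear combinations of its values on $\mathcal R_m$ whenever $s\le m$. This proves \eqref{eq:MW}.

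A closed network is a product of connected ones. So every invariant $\omega$ of degree at most $m_0$ satisfies
\begin{equation}\label{eq:lip}
|\omega(f)-\omega(Y)|\le C\,\M(F).
\end{equation}
Call a covariant $T$ \emph{null} if $\|T(f^{(N)})\|\to0$. If its degree is at most $m_0/2$, then \eqref{eq:lip} gives
\begin{equation}\label{eq:null}
\|T(f)\|^2\le C\,\M(F).
\end{equation}
In the next two steps we apply \eqref{eq:lip} and \eqref{eq:null} finitely many times, with degrees bounded in terms of $p$, $d$ and $k$. We take $m_0\ge4$ large enough to cover all these applications.

\subsubsection{Extraction of a frame}

Given operators $\pi_v$ on $\HH^{\otimes v}$, define
\[
\Pi_j(\pi)=\sum_{n_1+2n_2+\dots+jn_j=j}\frac{j!}{\prod_vn_v!\,(v!)^{n_v}}\ \Sym\circ\Big(\bigotimes_v\pi_v^{\otimes n_v}\Big)\circ\Sym .
\]
Let $\Pi_j'(\pi)$ be the same sum without the term $n_j=1$. It involves only $\pi_1,\dots,\pi_{j-1}$. For a frame $a$, the multinomial theorem gives
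\begin{equation}\label{eq:Pi}
\Pi_j(\hat\pi(a))=\sum_{w(\alpha)=j}\frac{j!}{\alpha!}\,a^\alpha\otimes a^\alpha,
\end{equation}
and $\Pi_j'(\hat\pi(a))$ is the part of this sum with $|\alpha|\ge2$.

\begin{prop}\label{prop:extract}
There are covariants $\pi_1(f),\dots,\pi_p(f)$ with $\|\pi_w(f^{(N)})-\hat\pi_w(a^{(N)})\|\to0$ and the following property. If $\M(F)$ is small enough, there is a $C\sqrt{\M(F)}$-frame $a$ such that for all $w,c,j$,
\begin{equation}\label{eq:extract}
\|\pi_w(f)-\hat\pi_w(a)\|\le C\,\M(F),\qquad
\|f_{c,j}-\Pi_j(\hat\pi(a))f_{c,j}\|\le C\sqrt{\M(F)} .
\end{equation}
The same holds for every rotated frame $ga$, $g\in\mathcal O$.
\end{prop}

\begin{proof}
\emph{Construction.} We define self-adjoint covariants $\pi_w$ by induction on $w$. If $k_w=0$, put $\pi_w=0$. Otherwise let
\[
T_w=\sum_c\sum_{j\ge w}f_{c,j}\otimes_{j-w}f_{c,j},\qquad
K_w=(\mathrm{Id}-\Pi'_w(\pi))\,T_w\,(\mathrm{Id}-\Pi'_w(\pi)).
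\]
These are self-adjoint covariants with range in $\HH^{\odot w}$.

Consider the model sequence and drop the superscript $N$. By Lemma \ref{lem:frame}(c), $T_w$ is, up to $o(1)$, a fixed combination of the $a^\alpha\otimes a^\beta$ with $w(\alpha)=w(\beta)=w$. By the induction hypothesis, \eqref{eq:Pi} and Lemma \ref{lem:frame}(b), passing to $K_w$ removes all terms except those with $|\alpha|=|\beta|=1$. Hence
\[
K_w=\sum_{w_i=w_l=w}h_{il}\,a_i\otimes a_l+o(1),\qquad h_{il}=\lim_{N\to\infty}\langle T_wa_i,a_l\rangle .
\]
To compute $h$, combine the product formula with Lemma \ref{lem:frame}(a) and the recursion $zH_n=H_{n+1}+H_n'$. This gives
\[
\sqrt{w!}\binom jwI(f_{c,j}\otimes_wa_i)=J_{j-w}\big(A_i\,I(f_{c,j})\big)=(\partial_iP_{c,j})(A)+o(1).
\]
Therefore
\begin{equation}\label{eq:h}
h_{il}=\sum_c\sum_{j\ge w}\frac{\E[\partial_iP_{c,j}(Z)\,\partial_lP_{c,j}(Z)]}{w!\,(j-w)!\,\binom jw^2}.
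\end{equation}
By \eqref{eq:ess} the matrix $h$ is positive definite.

Let $\Lambda$ be the set of its eigenvalues. Choose a polynomial $\psi$ of degree at most $2k+1$ with $\psi(0)=\psi'(0)=0$ and with $\psi=1$, $\psi'=0$ on $\Lambda$. Set $\pi_w=\psi(K_w)$. Along the model sequence $\pi_w-\hat\pi_w\to0$, which completes the induction.

\emph{Estimates.} Now let $F$ be arbitrary, and put $\chi(x)=x\prod_{\lambda\in\Lambda}(x-\lambda)$. The covariant $\chi(K_w)$ is null. By \eqref{eq:null}, the eigenvalues $\mu_i$ of $K_w(f)$ satisfy $\sum_i\chi(\mu_i)^2\le C\M(F)$.

Let $t=\frac12\min\Lambda$ and let $\hat\pi_w$ be the spectral projection of $K_w(f)$ for $(t,\infty)$. On bounded sets we have $|\psi-\mathbf 1_{(t,\infty)}|\le C\chi^2$. Hence
\[
\|\pi_w(f)-\hat\pi_w\|\le C\sum_i\chi(\mu_i)^2\le C\,\M(F).
\]
By \eqref{eq:lip}, $\|\pi_w(f)\|^2=k_w+O(\M(F))$. So $\hat\pi_w$ has rank $k_w$ when $\M(F)$ is small. Let $(a_i:w_i=w)$ be any orthonormal basis of its range.

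Let $1\le r\le v\wedge w$, excluding the case $r=v=w$. Contracting the last $r$ legs of $\pi_v$ with the last $r$ legs of $\pi_w$ gives a null covariant. If $\pi$ is replaced by $\hat\pi$, its squared norm becomes $\sum_{w_i=v,\,w_l=w}\|a_i\otimes_ra_l\|^2$. Thus $a$ is a $C\sqrt{\M(F)}$-frame.

Finally, $f_{c,j}-\Pi_j(\pi(f))f_{c,j}$ is null by \eqref{eq:Pi} and Lemma \ref{lem:frame}(b). This gives the second estimate in \eqref{eq:extract}. The choice of the bases was arbitrary, which proves the last assertion.
\end{proof}

\subsubsection{Choice of the frame}

Consider the closed networks with at most $3p+1$ vertices, connected or not, in which each vertex carries either a kernel $f_{c,j}$ or an element $a_i$ of a frame. Let $\theta(f,a)$ be the vector of all their values. It is tensorial in the indices $i$. Hence it lies in a Euclidean space $\mathcal V$ on which $\mathcal O$ acts orthogonally, and $\theta(f,ga)=g\,\theta(f,a)$. This representation depends only on $p$, $d$ and the $k_w$. Put
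\[
\theta_0=\lim_{N\to\infty}\theta(f^{(N)},a^{(N)}),
\]
and let $\mathcal O_0$ be the stabilizer of $\theta_0$.

\begin{prop}\label{prop:choice}
The frame in Proposition \ref{prop:extract} can be chosen so that $v=\theta(f,a)-\theta_0$ satisfies
\[
|v|^2+\Big|\int_{\mathcal O_0}gv\,dg\Big|\le C\,\M(F).
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:inv} it suffices to prove that $\tau(\theta(f,a))=\tau(\theta_0)+O(\M(F))$ for each generator $\tau$ of the invariant polynomials on $\mathcal V$.

The number $\tau(\theta(f,a))$ is a linear combination of closed networks in $f$ and $a$. It does not change if we replace $a$ by $ga$ and average over $g\in\mathcal O$. By the first fundamental theorem for orthogonal groups \cite{Weyl}, the average of $(ga)_{i_1}\otimes\dots\otimes(ga)_{i_s}$ is a fixed linear combination of tensors obtained by matching the factors in pairs of equal weight $w$ and placing $\hat\pi_w(a)$ on each pair.

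Write each $\hat\pi_w(a)$ as the composition $\hat\pi_w(a)\circ\hat\pi_w(a)$, so that no vertex is paired with itself. We obtain a fixed linear combination $\Omega$ of closed networks such that
\[
\tau(\theta(f,a))=\Omega(f,\hat\pi(a))\qquad\text{for all $f$ and all frames $a$.}
\]
Now $\omega(f):=\Omega(f,\pi(f))$ is an invariant. By \eqref{eq:CS} and the first estimate in \eqref{eq:extract}, $\omega(f)=\tau(\theta(f,a))+O(\M(F))$. Evaluating along the model sequence gives $\omega(Y)=\tau(\theta_0)$. The claim follows from \eqref{eq:lip}.
\end{proof}

\subsubsection{Linearization}

\begin{prop}\label{prop:lin}
Let $\rho$ be invertible and $\|\phi\|_{2,\ell}\le1$. There is a linear functional $\Phi$ on $\mathcal V$, depending only on $\phi$, $\rho$ and the target, with $\|\Phi\|\le C$ and the following property. If $a$ is an $\eps$-frame and
\begin{equation}\label{eq:close}
\Big\|f_{c,j}-\sum_{w(\alpha)=j}b_{c,\alpha}a^\alpha\Big\|\le\eps\qquad\text{for all }c,j,
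\end{equation}
then
\[
\big|\E\phi(F^\rho)-\E\phi(Y^\rho)-\Phi(\theta(f,a)-\theta_0)\big|\le C\eps^2 .
\]
The constants do not depend on $\phi$.
\end{prop}

\begin{proof}
The vector $A^\rho$ has the same covariance $\Sigma$ as $(Z^1,\dots,Z^n)$. This matrix is block diagonal with blocks $(\rho_{\mu\nu}^{w_i})_{\mu,\nu}$, and it is invertible by Schur's product theorem. The vector $B=\Sigma^{-1/2}A^\rho$ is associated with a $C\eps$-frame of $kn$ elements over $\HH\otimes\R^n$. We apply Lemma \ref{lem:frame}(d) and \eqref{eq:ibp} to that frame.

Let $\tilde P(z)$ be obtained by applying $P$ to each of the $n$ copies in $\Sigma^{1/2}z$. Then $Y^\rho$ has the law of $\tilde P(\tilde Z)$, where $\tilde Z$ is standard Gaussian. By \eqref{eq:close} and Lemma \ref{lem:frame}(a), $R:=F^\rho-\tilde P(B)=O(\eps)$. Put $g=\phi\circ\tilde P$ and $g_r=(\partial_r\phi)\circ\tilde P$. Taylor's formula and hypercontractivity give
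\[
\E\phi(F^\rho)=\E g(B)+\sum_r\E[g_r(B)R_r]+O(\eps^2).
\]
Let $u\in C^3$ be given by Lemma \ref{lem:stein} for $g$, with $s=2$ and $j=0$. Identity \eqref{eq:ibp} with the constant $1\in\mathscr H_0$ yields
\[
\E\phi(F^\rho)-\E\phi(Y^\rho)=\sum_r\E[g_r(B)R_r]-\sum_{i,l}\E[\partial_{il}u(B)\Delta_{il}]+O(\eps^2).
\]

Each term on the right has the form $\E[h(B)U]$. Here $h$ does not depend on $(f,a)$ and satisfies $\|h\|_{1,\ell'}\le C$ for a fixed $\ell'$. The variable $U$ is $O(\eps)$ and lies in the chaoses of order at most $2p$. Applying \eqref{eq:ibp} once more, to each $J_jU$, we get
\[
\E[h(B)U]=\sum_{j\le2p}\ \sum_{w(\alpha)\le j}\frac{\E[h(\tilde Z)H_\alpha(\tilde Z)]}{\alpha!}\ \E[H_\alpha(B)\,J_jU]+O(\eps^2).
\]

By the diagram formula, $\E[H_\alpha(B)J_jU]$ is a fixed combination of closed networks in $f$ and $a$. At most $2p$ of their vertices come from $H_\alpha(B)$, and at most $p+1$ come from $U$. This expectation is therefore a fixed affine function of $\theta(f,a)$. It vanishes at $\theta_0$, because $U\to0$ along the model sequence. Summing these affine functions gives $\Phi(\theta(f,a)-\theta_0)$.
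\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}: upper bound}

We show that for every invertible $\rho$ and every $\ell\ge0$,
\begin{equation}\label{eq:weighted}
|\E\phi(F^\rho)-\E\phi(Y^\rho)|\le C\,\|\phi\|_{2,\ell}\,\M(F).
\end{equation}
The upper bounds of the theorem follow by taking $\ell=1$ and $\phi(0)=0$.

Let $\|\phi\|_{2,\ell}=1$. The left side of \eqref{eq:weighted} is bounded by hypercontractivity, so we may assume that $\M(F)$ is small. Take $a$ and $v$ from Proposition \ref{prop:choice}, and let $g\in\mathcal O_0$. Then $\theta(f,ga)-\theta_0=gv$ has norm $O(\sqrt{\M(F)})$.

Up to a constant factor, $\langle f_{c,j},(ga)^\alpha\rangle$ is a coordinate of $\theta(f,ga)$. By Lemma \ref{lem:frame}(b), its limit along the model sequence is $\alpha!\,b_{c,\alpha}/j!$. Hence
\[
\frac{j!}{\alpha!}\langle f_{c,j},(ga)^\alpha\rangle=b_{c,\alpha}+O(\sqrt{\M(F)}).
\]
Together with \eqref{eq:Pi} and \eqref{eq:extract}, this shows that $ga$ satisfies the assumptions of Proposition \ref{prop:lin} with $\eps=C\sqrt{\M(F)}$. Therefore, uniformly in $g\in\mathcal O_0$,
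\[
\E\phi(F^\rho)-\E\phi(Y^\rho)=\Phi(gv)+O(\M(F)).
\]
The left side does not depend on $g$. Averaging over $\mathcal O_0$ and using Proposition \ref{prop:choice} proves \eqref{eq:weighted}.\qed

\subsubsection{Proof of Theorem \ref{thm:main}: lower bound}

Let $\xi$ be a smooth function with compact support that equals one on the unit ball. For $|\beta|\le m$ and $t\ge1$, split the monomial $x^\beta$ as
\[
x^\beta=x^\beta\xi(x/t)+x^\beta\big(1-\xi(x/t)\big).
\]
The first summand has bounded derivatives. The second has $\|\cdot\|_{2,m+1}$-norm at most $C/t$, so \eqref{eq:weighted} applies to it with a small constant. Cumulants are polynomials in the moments, and the moments are bounded. Hence
\begin{equation}\label{eq:absorb}
\max_{|\beta|\le m}|\kappa_\beta(F^\rho)-\kappa_\beta(Y^\rho)|\le C_t\,\dH(F^\rho,Y^\rho)+\frac Ct\,\M(F),
\end{equation}
where $C$ does not depend on $t$. By \eqref{eq:MW}, $\M(F)\le C\M_m(F)$ for $m\ge m_0$. Take the maximum over $\rho\in\mathcal R_m$ in \eqref{eq:absorb} and choose $t$ large enough to absorb the last term. This gives $\M(F)\le C\D_m(F)$.\qed

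\subsection{Proofs of Corollary \ref{cor:conv} and of \eqref{eq:second}}\label{sec:cor}

In Corollary \ref{cor:conv}, (a) implies (b) because the moments converge. Conditions (b) and (c) are equivalent by \eqref{eq:MW}. Under (b) the variances are bounded, so Theorem \ref{thm:main} gives (a).

For \eqref{eq:second}, regard the kernel $f$ of $F\in\mathscr H_2$ as an operator. The connected closed networks in $f$ are cycles, with values $\Tr f^s=\kappa_s(F)/(2^{s-1}(s-1)!)$. Let $\delta$ be the maximum in \eqref{eq:second}, and put $\chi(x)=x\prod_\lambda(x-\lambda)$, where $\lambda$ runs over the $q$ distinct non-zero coefficients. Then $\Tr\chi(f)^2$ is a combination of $\kappa_2,\dots,\kappa_{2q+2}$ that vanishes for $Y$. So it is $O(\delta)$.

For $s\ge2$ write $x^s=r_1(x)+r_2(x)\chi(x)^2$ with $\deg r_1<2q+2$. Then $x^2$ divides $r_1$, and $|\Tr(r_2\chi^2)(f)|\le C\Tr\chi(f)^2$. Hence $\kappa_s(F)-\kappa_s(Y)=O(\delta)$ for each $s$, and $\M(F)\le C\delta$ by \eqref{eq:MW}. Now \eqref{eq:absorb} with a single copy and $m=2q+2$ gives $\delta\le C\dH(F,Y)$. Inequality \eqref{eq:onecopy} completes the proof.\qed

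\subsection{Proof of Theorem \ref{thm:moments}}

Convergence in law implies convergence of the cumulants. Conversely, suppose that the cumulants converge. By \eqref{eq:cum}, $\omega(f_n)$ converges for every invariant $\omega$. In particular the kernels are bounded.

\emph{Step 1: the target.} Fix a free ultrafilter $\mathcal U$. Let $\mathfrak K_r$ be the Hilbert space of bounded sequences in $\HH^{\otimes r}$, modulo those that tend to zero along $\mathcal U$. By \eqref{eq:CS}, networks act continuously on these spaces. Let $f$ denote the class of $(f_n)$.

Call a symmetric $a\in\mathfrak K_w$ \emph{primitive of weight $w$} if it is orthogonal to all $g\otimes h$ with $g\in\mathfrak K_r$, $h\in\mathfrak K_{w-r}$ and $1\le r<w$. For such $r$, the operator norms of a representing sequence $a_n:\HH^{\otimes r}\to\HH^{\otimes(w-r)}$ tend to zero along $\mathcal U$. Hence every contraction of order $r$ with $a$ vanishes. A finite family of primitive elements, orthonormal within each weight, is therefore represented by $\eps_n$-frames with $\eps_n\to0$ along $\mathcal U$. For such a family, parts (b) and (c) of Lemma \ref{lem:frame} hold without error terms.

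By induction on $j$, the symmetrized products of primitive elements span a dense subspace of the symmetric part of $\mathfrak K_j$. So there is an at most countable family $(a_i)$ of primitive elements, orthonormal within each weight, such that
\[
f_{c,j}=\sum_{w(\alpha)=j}b_{c,\alpha}a^\alpha .
\]
This series is orthogonal. Its coefficients define a target $Y=P(Z)$ by \eqref{eq:target}, with convergence in $L^2$.

\emph{Step 2: truncations are limits of covariants.} By Lemma \ref{lem:frame}(c), $T_w(f)$ lies in the closed span of the $a^\alpha\otimes a^\beta$. Let $K_w=\sum h_{il}\,a_i\otimes a_l$ be its part with $|\alpha|=|\beta|=1$. Formula \eqref{eq:h} extends to this case by continuity. Rotate the $a_i$ so that $h$ is diagonal, with entries $\mu_i\ge0$. Variables with $\mu_i=0$ do not occur in $P$, and we discard them. For $t>0$ let $\hat\pi_w^t$ be the finite sum of the $a_i\otimes a_i$ with $w_i=w$ and $\mu_i>t$.

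Let $\mathcal C$ be the collection of norm limits of covariants of $f$. It is stable under forming networks. We claim that $\hat\pi^t_w\in\mathcal C$ for all $t>0$, and argue by induction on $w$. By \eqref{eq:Pi},
\[
(\mathrm{Id}-\Pi_w'(\hat\pi^t))\,T_w(f)\,(\mathrm{Id}-\Pi_w'(\hat\pi^t))\longrightarrow K_w\qquad\text{as }t\downarrow0,
\]
so $K_w\in\mathcal C$. The spectral projection $\hat\pi^t_w$ is a Hilbert--Schmidt limit of polynomials in $K_w$ without constant term, which proves the claim. Consequently $f^t_{c,j}:=\Pi_j(\hat\pi^t)f_{c,j}$ belongs to $\mathcal C$. It is the part of $f_{c,j}$ that involves only the finitely many variables with $\mu_i>t$. Let $Y_t$ be the corresponding polynomial target. By Section \ref{sec:model}, $\omega(f^t)=\omega(Y_t)$ for every invariant $\omega$.

\emph{Step 3: conclusion.} Fix $t$ and $\delta\in(0,1)$. Choose symmetric covariants $S=(S_{c,j})$ with $\|S(f)-f^t\|\le\delta$, and let $G_n\in\mathcal P_{p,d}$ have kernels $S(f_n)$. The quantity $\E|F_n-G_n|^2$ and the contraction integrals of $G_n$ are invariants of $f_n$. They converge along the whole sequence, and so their limits equal their limits along $\mathcal U$. Theorem \ref{thm:main}, applied to $G_n$ and $Y_t$, and \eqref{eq:MW} now give
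\[
\limsup_{n\to\infty}\dH(F_n^\rho,Y^\rho)\le C\|f-f^t\|+C_t\,\delta ,
\]
where $C$ does not depend on $t$. Let first $\delta\downarrow0$ and then $t\downarrow0$.\qed

\subsection{Proof of Theorem \ref{thm:hermite}}

Put $e_i(s,x)=\sqrt{2\lambda_i\eta}\,(s-x)_+^{\gamma_i}$. The kernel $f_\eta$ of $F_\eta$ is a multiple of
\[
g_\eta=\Sym\int_0^1\bigotimes_{i=1}^pe_i(s,\cdot)\,ds .
\]
For $s<t$, Euler's beta integral gives
\[
\int_\R e_i(s,x)e_l(t,x)\,dx=Q_{il}\,\frac{\Gamma(\frac12-\lambda_i\eta)\,\Gamma(1+(\lambda_i+\lambda_l)\eta)}{\Gamma(\frac12+\lambda_l\eta)}\,|t-s|^{-(\lambda_i+\lambda_l)\eta}.
\]
Since $(\log\Gamma)'(1)-(\log\Gamma)'(\frac12)=\log4$, we have, uniformly in $s\ne t$,
\begin{equation}\label{eq:cov}
\int_\R e_i(s,x)e_l(t,x)\,dx=Q_{il}\exp\Big((\lambda_i+\lambda_l)\,\eta\log\frac4{|t-s|}+O(\eta^2)\Big).
\end{equation}

\emph{Upper bound.} Let $G$ have $n$ vertices. By Tonelli's theorem, $\omega_G(g_\eta)$ is an average of integrals over $[0,1]^n$ of products of factors \eqref{eq:cov}, one for each edge. In each product every index $i$ occurs exactly once at each vertex. We expand the exponential, using $|e^x-1-x|\le x^2e^{|x|}$ and H\"older's inequality for the remainder. As $\iint_{[0,1]^2}\log\frac4{|t-s|}\,ds\,dt=\log4+\frac32$, this gives
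\[
\omega_G(g_\eta)=\omega_G({:}N_1\cdots N_p{:})\,(1+c\,n\,\eta)+O(\eta^2),\qquad c=\Big(\log4+\frac32\Big)\sum_i\lambda_i .
\]
The case $n=2$ gives the variance of $I_p(g_\eta)$. When we divide by its power $n/2$, the terms of order $\eta$ cancel. Thus $\omega_G(f_\eta)=\omega_G(Y)+O(\eta^2)$, and $\M(F_\eta)\le C\eta^2$ by \eqref{eq:MW}.

\emph{Lower bound.} All weights equal one. By Proposition \ref{prop:extract}, there is a subspace $V_\eta\subseteq\HH$ of dimension at most $p$ such that $f_\eta$ is within $C\sqrt{\M(F_\eta)}$ of $V_\eta^{\otimes p}$.

Put $h_\eta=\int_0^1e_1(t,\cdot)\,dt$. By \eqref{eq:cov}, $\|h_\eta\|\to1$, and $\int e_i(s,x)h_\eta(x)\,dx\to Q_{i1}>0$ uniformly in $s\in[0,1]$. Fix a $(p+1)$-dimensional space $W$ of continuous functions supported in $[0,1]$. Uniformly over unit vectors $\varphi\in W$,
\[
\eta^{-1}\big\langle f_\eta,\ \varphi^{\otimes2}\otimes h_\eta^{\otimes(p-2)}\big\rangle\longrightarrow c'\int_0^1\Big(\int_0^s(s-x)^{-1/2}\varphi(x)\,dx\Big)^2ds
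\]
with a constant $c'>0$. The Abel transform is injective, so the limit is bounded below on the unit sphere of $W$. Choosing a unit vector $\varphi\in W$ orthogonal to $V_\eta$ gives $\eta\le C\sqrt{\M(F_\eta)}$.

Hence $\M(F_\eta)\asymp\eta^2$. The assertions follow from Theorem \ref{thm:main} and \eqref{eq:second}.\qed

\end{document}
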